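\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\bu}{{\bar u}}
\newcommand{\tu}{{\tilde u}}
\newcommand{\tA}{{\tilde A}}
\newcommand{\tF}{{\tilde F}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\div}{\operatorname{div}}

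\begin{document}

\title[Optimal regularity conditions for non-autonomous problems]{Optimal regularity conditions for non-autonomous problems with and without a priori assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal regularity for weak solutions of $\div A(x,Du)=0$ and for minimizers of $\int F(x,Du)\,dx$ with quasi-isotropic $(p,q)$-growth. For a $C^{0,\gamma}$-solution, a theorem of H\"ast\"o and Ok requires continuity in $x$ at scale $r$ for all gradients $|\xi|\lesssim r^{\gamma-1}$. We show that continuity is needed only for those among them with $|A(x,\xi)|\lesssim r^{1-n}$. We also find the critical Lebesgue exponent above which solutions are locally bounded.

For the double phase energy $|\xi|^p+a(x)|\xi|^q$ these results and two explicit examples determine exactly, endpoints included, the exponents for which minimizers are regular. This is done for $L^m$, bounded and H\"older continuous minimizers, and for minimizers with no a priori information. In particular, regularity holds when $q=p+\alpha\frac{p-1}{n-1}$ and $p>n$, whereas it can fail for $C^{0,\gamma}$-minimizers in the borderline case $q=p+\frac{\alpha}{1-\gamma}$.
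\end{abstract}

\maketitle

\section{Introduction}

This article concerns the local regularity of scalar weak solutions of
\begin{equation}\label{PDE}\tag{$\div A$}
\div A(x,Du)=0\quad\text{in }\ \Omega\subset\Rn
\end{equation}
and of minimizers in the problem
\begin{equation}\label{MIN}\tag{$\min F$}
\min_u\int_\Omega F(x,Du)\,dx,
\end{equation}
under quasi-isotropic $(p,q)$-growth (Definition~\ref{def:AF}). As for the $p$-Laplacian, the most one can hope for is H\"older continuity of $Du$, which is therefore called \textit{maximal regularity}. Whether it holds depends on a balance between the continuity of the problem in $x$ and what is known about $u$ in advance.

The model for this balance is Zhikov's \cite{Zhi95} \textit{double phase energy} $F(x,\xi)=|\xi|^p+a(x)|\xi|^q$, where $1<p<q$ and $0\le a\in C^{0,\alpha}$. By the work of Baroni, Colombo and Mingione \cite{BarCM18,ColM15a,ColM15b} and, in the last case, of Ok \cite{Ok20}, a minimizer has maximal regularity if
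\begin{enumerate}
\item[(ap1)] $q-p\le\frac pn\alpha$;
\item[(ap2)] $u\in L^\infty$ and $q-p\le\alpha$;
\item[(ap3)] $u\in C^{0,\gamma}$ and $q-p<\frac1{1-\gamma}\alpha$; or
\item[(ap4)] $u\in L^m$ and $q-p\le\frac m{m+n}\alpha$.
\end{enumerate}
Counter-examples go back to \cite{ELM04,FMM04,Zhi95}. Balci, Diening and Surnachev \cite{BalDS20} found Lavrentiev gaps whenever $q-p$ exceeds
\[
\Delta:=\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\]

H\"ast\"o and Ok extended (ap1) to general $A$ and $F$ in \cite{HasO22,HasO22b}, and (ap2)--(ap4) in \cite{HasO23}. The main theorem of \cite{HasO23} says that a $C^{0,\gamma}$-solution is regular if the relative oscillation of $A(\cdot,\xi)$ or $F(\cdot,\xi)$ in balls $B_r$ is small for $|\xi|\lesssim r^{\gamma-1}$. Two problems are left open there: equality in (ap3), and solutions in $L^{s^*}$ with $s\le n(1-\frac pq)$. Later work related to (ap1) treats mean oscillation conditions \cite{HasLO25} and Muckenhoupt-type conditions \cite{AdaDKO26}. Closest to the present article is the recent preprint \cite{HasO26}. There H\"ast\"o and Ok show that double phase minimizers with $p>n$ are H\"older continuous with exponent $\frac{p-n}{p-1}$, and deduce maximal regularity from (ap3) under the strict inequality $q-p<\Delta$.

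Our main result, Theorem~\ref{thm:main}, reaches the conclusions of \cite{HasO23} while assuming continuity in $B_r$ only for those $\xi$ which satisfy both
\begin{equation}\label{eq:range}
|\xi|\lesssim r^{\gamma-1}\qquad\text{and}\qquad |A(x,\xi)|\lesssim r^{1-n}.
\end{equation}
Here $A=D_\xi F$ for minimizers, and $\gamma=0$ corresponds to bounded solutions. No relation between $p$, $q$ and $n$ is required, and neither power of $r$ can be improved. Unbounded solutions are dealt with in Theorem~\ref{thm:bounded}. It replaces the assumption $u\in L^{s^*}$ of \cite{HasO23} by $u\in L^m$ for any $m$ above a critical exponent $m_0<\frac{n-1}ns$, and it needs no lower bound on $s$.

For the double phase energy we obtain a complete answer. We call a bounded function $a\ge0$ an \textit{$\alpha$-coefficient} if $a\in C^{0,\alpha}(\Omega)$ when $\alpha\le1$, and if $a^{1/\alpha}\in C^{0,1}(\Omega)$ when $\alpha>1$. We set $p_*:=\frac{(n-1)p}{n-1-p}$ if $p<n-1$ and $p_*:=\infty$ otherwise.

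\begin{corollary}[The exact range in the double phase case]\label{cor:dp}
Let $n\ge2$, $1<p<q$, $\alpha>0$, $m\in[1,\infty)$ and $\gamma\in(0,1)$, and fix a row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{ll}
A priori information & Condition\\
\hline
none & $q-p\le\Delta$ \ and \ $q-p\le\frac{p+\alpha}{n-1}\,p_*$\\
$u\in L^m(\Omega)$ & $q-p\le\Delta$ \ and \ $q-p\le\frac{p+\alpha}{n-1}\max\{m,p_*\}$\\
$u\in L^\infty(\Omega)$, or $u\in BMO(\Omega)$ & $q-p\le\Delta$\\
$u\in C^{0,\gamma}(\Omega)$ & $q-p\le\Delta$ \ or \ $q-p<\frac\alpha{1-\gamma}$\\
$u\in VC^{0,\gamma}(\Omega)$ & $q-p\le\Delta$ \ or \ $q-p\le\frac\alpha{1-\gamma}$
\end{tabular}
\end{center}
If the condition holds and $a$ is an $\alpha$-coefficient, then every minimizer of $\int_\Omega|Du|^p+a(x)|Du|^q\,dx$ with the stated a priori information belongs to $C^{1,\beta}_\loc(\Omega)$ for some $\beta=\beta(n,p,q,\alpha,\|a\|_\infty)>0$. If the condition fails, then there exist an $\alpha$-coefficient in $\Omega=B_1$ and a minimizer with the stated a priori information which is not locally Lipschitz.
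\end{corollary}

\begin{remark}
For fixed $p$ and $n$, the range (ap1) is thus the full range only when $p=n$, and (ap4) never is. If $\alpha\le1$ and $n\le(p+1)^2$, in particular if $n\le4$, then the boundedness assumption in (ap2) is superfluous. In high dimensions it cannot be dropped. Equality in (ap3) is allowed precisely when $\gamma\le\frac{p-n}{p-1}$, so never when $p\le n$.
\end{remark}

\begin{remark}
Besides (ap1)--(ap4) and the result of \cite{HasO26}, the table contains the cases $u\in BMO$, $q-p\le\alpha$ and $u\in VC^{0,\gamma}$, $q-p\le\frac\alpha{1-\gamma}$, which are stated in \cite{HasO23}. The role of $\Delta$ as an obstruction was discovered in \cite{BalDS20}.
\end{remark}

Let us describe the proofs. In Section~\ref{sect:bounded} we prove local boundedness. Following Bella, Hirsch and Sch\"affner \cite{BelS21,HirS21}, we adapt the cut-off function to the solution, which reduces matters to $(n-1)$-dimensional slices. On a slice we treat each dyadic level of $u$ separately, as in Maz'ya's truncation method \cite{Maz11}. This lets us use the continuity in $x$ at the length scale of the corresponding level set.

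Section~\ref{sect:lower} explains the second inequality in \eqref{eq:range}. The flux of $A(x,Du)$ through a level set of $u$ is locally bounded, uniformly in the level. This suggests that $|A|\lesssim r^{1-n}$ for the gradients which occur at scale $r$, and Proposition~\ref{prop:osc} confirms it. When $p>n$, this estimate corresponds to the H\"older exponent of \cite{HasO26}, which was also obtained by working in the range of $u$. It does not suffice at the endpoint, since (ap3) may fail with equality. The decisive step is Theorem~\ref{thm:flux}: by a hole-filling argument on each level set, the flux through a cube decays like a power of its size.

In Section~\ref{sect:maximal} we prove maximal regularity by comparing $u$ with Lipschitz solutions of the frozen equation. Section~\ref{sect:examples} contains the counter-examples and the proof of Corollary~\ref{cor:dp}. Definitions and standard tools are collected in Section~\ref{sect:prelim}.

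\section{Preliminaries and notation}\label{sect:prelim}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded domain. We write $B_r=B_r(x_0)$ for open balls and $Q_r=Q_r(x_0):=x_0+(-r,r)^n$ for open cubes; those appearing in the same formula are concentric. For subsets of a face of a cube, $|E|$ and integrals refer to $(n-1)$-dimensional measure. Suprema and oscillations of Sobolev functions are essential ones. We denote $t_\pm:=\max\{\pm t,0\}$, $p':=\frac p{p-1}$ and $n':=\frac n{n-1}$. The space $VC^{0,\gamma}$ consists of those $u\in C^{0,\gamma}$ with $|u(x)-u(y)|=o(|x-y|^\gamma)$ uniformly as $|x-y|\to0$. It is convenient to set $C^{0,0}:=L^\infty$. The notation $f\lesssim g$ means $f\le cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. Constants may always depend on $n$, $p$, $q$ and the constants $L$ and $L_\omega$ below.

\subsection*{Growth functions and solutions}
We use the structure conditions of \cite{HasO22b,HasO23}. Since $q$ can be increased, we assume that $1<p<q$.

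\begin{definition}\label{def:AF}
A map $A:\Omega\times\Rn\to\Rn$ has \textit{quasi-isotropic $(p,q)$-growth} if it is measurable in $x$, $A(x,\cdot)\in C(\Rn)\cap C^1(\Rn\setminus\{0\})$, $A(x,0)=0$, and there is $L\ge1$ such that
\begin{gather*}
L^{-1}\le|D_\xi A(x,e)|\le L,\qquad |D_\xi A(x,\xi')|\le L\,D_\xi A(x,\xi)e\cdot e,\\
L^{-1}\lambda^{p-2}|D_\xi A(x,\xi)|\le|D_\xi A(x,\lambda\xi)|\le L\lambda^{q-2}|D_\xi A(x,\xi)|
\end{gather*}
whenever $x\in\Omega$, $|e|=1$, $|\xi|=|\xi'|>0$ and $\lambda\ge1$. A function $F:\Omega\times\Rn\to[0,\infty)$ has this growth if $F(x,0)=0$ and $A:=D_\xi F$ has it.
\end{definition}

By \cite[Proposition~3.3 and Remark~3.4]{HasO22b}, see also \cite[Section~4]{HasO23}, there is a \textit{growth function} $\phi(x,t)=\int_0^t\phi'(x,\tau)\,d\tau$, convex and $C^1$ in $t$, such that
\begin{gather}
\phi'(x,1)\approx1,\qquad \lambda^{p-1}\phi'(x,t)\le\phi'(x,\lambda t)\lesssim\lambda^{q-1}\phi'(x,t)\quad\text{for }\lambda\ge1,\label{eq:growth}\\
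\phi(x,|\xi|)\approx|\xi|\phi'(x,|\xi|)\approx A(x,\xi)\cdot\xi\approx|\xi||A(x,\xi)|,\qquad F(x,\xi)\approx\phi(x,|\xi|),\label{eq:equiv}\\
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\gtrsim\frac{\phi'(x,|\xi|+|\xi'|)}{|\xi|+|\xi'|}|\xi-\xi'|^2.\label{eq:mono}
\end{gather}
The upper bound in \eqref{eq:growth} holds with the original $q$ because $\phi'(x,t)\approx t|D_\xi A(x,te)|$. We write $\phi^+_E(t):=\sup_{x\in E}\phi(x,t)$ and $\phi^-_E(t):=\inf_{x\in E}\phi(x,t)$. The inequalities $\lambda^p\phi(x,t)\le\phi(x,\lambda t)\lesssim\lambda^q\phi(x,t)$ for $\lambda\ge1$ pass to $\phi^\pm_E$ and will be used without mention. Considering $\tau\le\epsilon t$ and $\tau>\epsilon t$ separately, we obtain Young's inequality
\begin{equation}\label{eq:young}
\phi'(x,t)\tau\lesssim\epsilon\phi(x,t)+\epsilon^{1-q}\phi(x,\tau),\qquad\epsilon\in(0,1].
\end{equation}

Let $u\in W^{1,1}_\loc(\Omega)$ with $\phi(\cdot,|Du|)\in L^1_\loc(\Omega)$. It is a \textit{weak solution} of \eqref{PDE} if $\int_\Omega A(x,Du)\cdot D\zeta\,dx=0$ for all compactly supported $\zeta\in W^{1,1}(\Omega)$ with $\phi(\cdot,|D\zeta|)\in L^1(\Omega)$. It is a \textit{minimizer} of \eqref{MIN} if $\int_{\supp\zeta}F(x,Du)\,dx\le\int_{\supp\zeta}F(x,Du+D\zeta)\,dx$ for all compactly supported $\zeta\in W^{1,1}(\Omega)$. By \eqref{eq:young} and dominated convergence, a minimizer is a weak solution with $A=D_\xi F$.

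From now on $A$ or $F$ has quasi-isotropic $(p,q)$-growth. A \textit{solution} is either a weak solution, and then $G:=A$, or a minimizer, and then $G:=F$. All our hypotheses are preserved if $u$, $A$ and $F$ are replaced by $-u$, $-A(x,-\xi)$ and $F(x,-\xi)$.

If $u$ is a solution, $v=(u-k)_+$ and $\eta:\Omega\to[0,1]$ is Lipschitz with compact support, then we have the \textit{Caccioppoli inequality}
\begin{equation}\label{eq:cacc}
\int_\Omega\eta^q\phi(x,|Dv|)\,dx\lesssim\int_\Omega\phi(x,v|D\eta|)\,dx.
\end{equation}
To see this, test with $\eta^q\min\{v,N\}$, use \eqref{eq:young} with $\epsilon\eta$ in place of $\epsilon$, let $N\to\infty$ and absorb. The right-hand side need not be known to be finite.

\subsection*{Continuity assumptions}
The following conditions are from \cite[Definition~3.1]{HasO23}.

\begin{definition}\label{def:cont}
Given $\psi:\Omega\times\Rn\to[0,\infty)$ and $\omega:[0,1]\to[0,L_\omega]$, consider the statement that
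\[
|G(x,\xi)-G(y,\xi)|\le\omega(r)\big(|G(y,\xi)|+1\big)\quad\text{if }\ \psi(y,\xi)\le|B_r|^{-1},
\]
for all balls $B_r$ with $r\le1$ and all $x,y\in B_r\cap\Omega$. Then $G$ satisfies
\begin{itemize}
\item (A1-$\psi$) if the statement holds with $\omega\equiv L_\omega$;
\item (VA1-$\psi$) if it holds with a concave increasing $\omega$ such that $\omega(r)\to0$ as $r\to0$;
\item (wVA1-$\psi$) if (VA1-$\psi^{1+\epsilon}$) holds for each $\epsilon>0$, with $L_\omega$ independent of $\epsilon$.
\end{itemize}
For $\psi=|\xi|^s$ we write (A1-$s$), (VA1-$s$) and (wVA1-$s$).
\end{definition}

Letting $\epsilon\to0$, we see that (wVA1-$\psi$) implies (A1-$\psi$). By \eqref{eq:growth} and \eqref{eq:equiv}, (A1-$\psi$) gives
\begin{equation}\label{eq:A1phi}
\phi(x,|\xi|)\lesssim\phi(y,|\xi|)+1\quad\text{if }\ x,y\in B_r\cap\Omega\ \text{ and }\ \psi(y,\xi)\le|B_r|^{-1}.
\end{equation}
The conditions become weaker as $\psi$ or $s$ increases. The range \eqref{eq:range} corresponds to the choice
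\[
\psi_s(x,\xi):=\max\big\{|\xi|^s,\ |A(x,\xi)|^{n'}\big\},\qquad s=\tfrac n{1-\gamma}.
\]
Since $\psi_s\ge|\xi|^s$, these conditions are implied by the ones in \cite{HasO23}. Moreover $\psi_n\ge|\xi||A|\ge F$, so the range for $\psi_n$ is also contained in the ranges used in \cite{HasO22,HasO22b}.

\begin{example}[cf.\ {\cite[Example~3.2]{HasO23}}]\label{ex:dp}
Let $F(x,\xi)=|\xi|^p+a(x)|\xi|^q$ with an $\alpha$-coefficient $a$, and let $\theta:=|x-y|\,|\xi|^{(q-p)/\alpha}$. Then
\begin{equation}\label{eq:dp}
|F(x,\xi)-F(y,\xi)|\lesssim(\theta+\theta^\alpha)F(y,\xi).
\end{equation}
This is clear for $\alpha\le1$. For $\alpha>1$ it follows from $|a(x)-a(y)|\lesssim|x-y|^\alpha+|x-y|a(y)^{1-1/\alpha}$. Hence $F$ satisfies (wVA1-$\tilde s$) for all $\tilde s\ge s:=\frac n\alpha(q-p)$, and (VA1-$\tilde s$) with $\omega$ of power type for all $\tilde s>s$. Since $|A|\ge|\xi|^{p-1}$, we have $\psi_n\ge|\xi|^{n\Delta/\alpha}$. Thus (wVA1-$\psi_n$) holds if $q-p\le\Delta$.
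\end{example}

\subsection*{Level sets and iteration}
The next two lemmas are versions of classical tools of De Giorgi.

\begin{lemma}\label{lem:levels}
Let $P\subset\Omega$ be a cube of dimension $d\in\{n-1,n\}$ and side length $\ell$. If $w\in W^{1,1}(P)$, $k<k'$ and $|\{w\le k\}|\ge2^{-n-1}|P|$, then
\[
\phi^-_P\Big(\frac{k'-k}\ell\Big)\,|\{w\ge k'\}|\lesssim\int_{\{k<w<k'\}}\phi(x,|Dw|).
\]
\end{lemma}
\begin{proof}
The function $\bar w:=\min\{(w-k)_+,k'-k\}$ vanishes on a fixed portion of $P$, so that $\bar w(x)\lesssim\int_P|x-y|^{1-d}|D\bar w(y)|\,dy$ almost everywhere. The kernel $\ell^{-1}|x-y|^{1-d}$ has integral comparable to $1$ in each variable, and $\phi_P^-(t)$ is comparable to the convex function $\int_0^t\phi^-_P(\tau)\frac{d\tau}\tau$. Jensen's inequality and Fubini's theorem give $\int_P\phi^-_P(\bar w/\ell)\lesssim\int_P\phi^-_P(|D\bar w|)$, and the claim follows.
\end{proof}

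\begin{lemma}\label{lem:shrink}
Let $U\subset\Omega$ be $Q_{4r}$ or $Q_{2r}\setminus\overline{Q_r}$, and let $w\in W^{1,1}(U)$, $K\ge1$, $h>0$ and $h_i:=2^{-i}h$. If
\[
\int_{\{w<h_i\}}\phi(x,|Dw|)\,dx\le Kr^n\phi^-_U(h_i/r)\qquad\text{for }i=0,\dots,N-1,
\]
then $|\{w\le h_N\}|\,|\{w\ge h\}|\lesssim KN^{-1/p'}r^{2n}$.
\end{lemma}
\begin{proof}
For some $i<N$ the set $E:=\{h_{i+1}<w<h_i\}$ has measure at most $|U|/N$. Since $(\tau/t)^p\le1+\phi(x,\tau)/\phi(x,t)$, the assumption gives $\int_E|Dw|^p\,dx\lesssim Kr^n(h_i/r)^p$. As $n\ge2$, $U$ is a connected Lipschitz domain. The $L^1$-Poincar\'e inequality for the truncation of $w$ between $h_{i+1}$ and $h_i$, followed by H\"older's inequality, yields
\[
h_{i+1}|\{w\le h_N\}|\,|\{w\ge h\}|\lesssim r^{n+1}\int_E|Dw|\,dx\lesssim Kh_iN^{-1/p'}r^{2n}.\qedhere
\]
\end{proof}

Part (1) of the following lemma is \cite[Lemma~6.1]{Giu03}, and part (2) follows by induction.

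\begin{lemma}\label{lem:iter}
\begin{enumerate}
\item Let $f\ge0$ be bounded on $[r,2r]$ and $\nu>0$. If $f(\rho)\le\frac12f(\rho')+C(\frac r{\rho'-\rho})^\nu$ for all $r\le\rho<\rho'\le2r$, then $f(r)\le c(\nu)C$.
\item Let $B,C\ge2$, $\delta\in(0,1]$ and $Y_j\ge0$. Suppose that $Y_{j+1}\le CB^jY_j^{1+\delta}$ for every $j$ with $CB^jY_j\le1$. If $Y_0\le C^{-1/\delta}B^{-1/\delta^2}$, then $Y_j\le B^{-j/\delta}Y_0$ for all $j$.
\end{enumerate}
\end{lemma}

\section{Local boundedness}\label{sect:bounded}

In this section $G$ satisfies (A1-$s$) for some $s\in(0,\infty]$, where (A1-$\infty$) means that no continuity is assumed. We set
\[
\alpha:=\frac ns(q-p)\qquad\text{and}\qquad m_0:=\frac{(n-1)(q-p)}{p+\alpha}.
\]
Then
\begin{equation}\label{eq:mult}
\phi(x,t)\lesssim\big(1+|x-y|^\alpha t^{q-p}\big)\phi(y,t)\qquad\text{for }x,y\in\Omega,\ t\ge1.
\end{equation}
Indeed, $\phi(x,t)\lesssim t^{q-p}\phi(y,t)$ always holds, so we may assume that $s<\infty$ and that $r:=|x-y|$ is so small that $r\le1$ and $t_0:=|B_r|^{-1/s}\ge1$. For $t\le t_0$ we use \eqref{eq:A1phi}, and for $t>t_0$ we have $\phi(x,t)\lesssim(t/t_0)^q\phi(y,t_0)\le(t/t_0)^{q-p}\phi(y,t)$. The double phase energy with an $\alpha$-coefficient satisfies the stronger inequality
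\begin{equation}\label{eq:add}
\phi(x,t)\lesssim\phi(y,t)+|x-y|^\alpha t^q\qquad\text{for }x,y\in\Omega,\ t\ge1.
\end{equation}

\begin{theorem}\label{thm:bounded}
Let $G$ satisfy \textup{(A1-$s$)} with $s\in(0,\infty]$. A solution $u$ is locally bounded in each of the following cases:
\begin{enumerate}
\item $m_0\le p_*$.
\item $|u|^m\in L^1_\loc(\Omega)$ for some $m>m_0$.
\item $|u|^{m_0}\in L^1_\loc(\Omega)$ and \eqref{eq:add} holds.
\end{enumerate}
\end{theorem}

For $s=\infty$, Case (1) is the condition $\frac1p-\frac1q\le\frac1{n-1}$ of Hirsch and Sch\"affner \cite{HirS21}. The exponent $m_0$ cannot be lowered, by Example~\ref{ex:wire}. We do not know whether \eqref{eq:add} is needed in Case (3).

\begin{proof}
Fix $Q_{2R}\Subset\Omega$ with $R\le\frac14$. By symmetry it suffices to bound $u$ from above in $Q_R$. Constants in this proof may also depend on $R$, the exponents, the constant in \eqref{eq:add} and the integrals in (2) and (3). Let $d:=n-1$ and
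\[
\kappa:=\max\big\{0,\ (1-\tfrac pd)m_0-p\big\},
\]
so that $\kappa=0$ exactly when $m_0\le p_*$.

\textit{Step 1, reduction to slices.}
Let $v:=(u-k)_+$ and let $W\ge0$ be continuous and increasing on $[k,\infty)$. For $t\ge k$, \eqref{eq:cacc} implies that
$\int_{\{u>t\}}\eta^q\phi(x,|Dv|)\,dx\lesssim\int_{\{u>t\}}\phi(x,v|D\eta|)\,dx$.
Integrating with respect to $dW(t)$ and adding $W(k)$ times the case $t=k$, we see that \eqref{eq:cacc} holds with the weight $W(u)$ on both sides. Let $R\le\rho<\rho'\le2R$, $T:=\frac1{\rho'-\rho}$, and let $I\subset(\rho,\rho')$ have measure at least $\frac12(\rho'-\rho)$. We choose $\eta$ equal to $|I\cap(\tau,\infty)|/|I|$ on $\partial Q_\tau$ and obtain
\begin{equation}\label{eq:slice}
\int_{Q_\rho}\phi(x,|Dv|)W(u)\,dx\lesssim T^q\int_I\int_{\partial Q_\tau}\phi(x,v)W(u)\,d\tau.
\end{equation}

For almost every $\tau$ we have $u\in W^{1,1}(S)$ on each face $S$ of $Q_\tau$, with tangential gradient bounded by $|Du|$. For such $S$ and $\lambda\ge1$, denote
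\[
S_\lambda:=S\cap\{\lambda<v\le2\lambda\}\qquad\text{and}\qquad\sigma(\lambda):=|S\cap\{v>\lambda\}|.
\]
We claim that, if $\sigma(\lambda)\le\frac12|S|$, then
\begin{equation}\label{eq:S1}
\int_{S_{2\lambda}}\phi(x,v)\lesssim\Big[\sigma(\lambda)^{\frac pd}+\big(\lambda^{m_0}\sigma(\lambda)\big)^{\frac{p+\alpha}d}\Big]\int_{S_\lambda}\phi(x,|Dv|),
\end{equation}
and, under \eqref{eq:add},
\begin{equation}\label{eq:S2}
\int_{S_{2\lambda}}\phi(x,v)\lesssim\sigma(\lambda)^{\frac pd}\int_{S_\lambda}\phi(x,|Dv|)+\lambda^q\sigma(\lambda)^{1+\frac\alpha d}.
\end{equation}
We may assume that $\sigma(\lambda)>0$. By repeated bisection we divide $S$ into congruent cubes $P$ of side length $\ell\le1$ with $2\sigma(\lambda)\le\ell^d\le2^{d+1}\sigma(\lambda)$. Then $v\le\lambda$ on half of each $P$, and by Lemma~\ref{lem:levels}
\[
\phi^-_P(\lambda)|S_{2\lambda}\cap P|\le\ell^p\phi^-_P(\lambda/\ell)|S_{2\lambda}\cap P|\lesssim\ell^p\int_{S_\lambda\cap P}\phi(x,|Dv|).
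\]
In $S_{2\lambda}\cap P$ we have $\phi(x,v)\lesssim(1+\ell^\alpha\lambda^{q-p})\phi^-_P(\lambda)$ by \eqref{eq:mult}, and $\phi(x,v)\lesssim\phi_P^-(\lambda)+\ell^\alpha\lambda^q$ under \eqref{eq:add}. Since $q-p=m_0\frac{p+\alpha}d$, summation over $P$ gives both claims.

\textit{Step 2, a weighted energy is finite.}
We show that
\begin{equation}\label{eq:weighted}
\big(\phi(\cdot,|Du|)+1\big)u_+^\kappa\in L^1_\loc(\Omega).
\end{equation}
Only $\kappa>0$ needs a proof, so we are in Case (2), or in Case (3) where we set $m:=m_0$. As $\kappa<m_0$, the function $u_+^\kappa$ is locally integrable. We use Step~1 with $k=0$ and $W(t):=\min\{t,N\}^\kappa$. Denote by $f(\rho)<\infty$ the left-hand side of \eqref{eq:slice}, and let $I$ consist of those $\tau\in(\rho,\rho')$ with $\int_{\partial Q_\tau}v^m\le2T\int_{Q_{2R}}v^m\,dx$. On the corresponding faces $\sigma(\lambda)\lesssim T\lambda^{-m}$.

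Given $\epsilon>0$, we can therefore choose $\Lambda=c_\epsilon T^{\nu}\ge1$, with $\nu$ depending only on the exponents, such that the following holds for $\lambda\ge\Lambda$: we have $\sigma(\lambda)\le\frac12|S|$, and the coefficient of the integral on the right in \eqref{eq:S1} (Case (2)) or \eqref{eq:S2} (Case (3)) is at most $\epsilon T^{-q}$. We multiply that inequality by $W(4\lambda)\le4^\kappa W(\lambda)$ and sum over $\lambda=2^i\Lambda$, $i\ge0$. Since $q+\kappa=m_0(1+\frac\alpha d)$, the last terms in \eqref{eq:S2} contribute at most a constant times
\[
\sum_\lambda\big(\lambda^{m_0}\sigma(\lambda)\big)^{1+\frac\alpha d}\lesssim\Big(\int_Sv^{m_0}\Big)^{1+\frac\alpha d}\lesssim T^{1+\frac\alpha d}.
\]
Adding the part where $v\le2\Lambda$, we obtain in both cases
\[
\int_S\phi(x,v)W(v)\lesssim\epsilon T^{-q}\int_S\phi(x,|Dv|)W(v)+\Lambda^{q+\kappa}+T^{1+\frac\alpha d}.
\]
For small $\epsilon$, \eqref{eq:slice} now gives $f(\rho)\le\frac12f(\rho')+cT^{c}$ with $c$ independent of $N$. Lemma~\ref{lem:iter}(1) bounds $f(R)$ independently of $N$. Since the cube was arbitrary, \eqref{eq:weighted} follows as $N\to\infty$.

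\textit{Step 3, iteration.}
For $k\ge1$ let $k_j:=(2-2^{-j})k$, $\rho_j:=(1+2^{-j})R$,
\[
e_j:=\big(\phi(x,|Du|)+1\big)u_+^\kappa\chi_{\{u>k_j\}}\qquad\text{and}\qquad Y_j:=\int_{Q_{\rho_j}}e_j\,dx.
\]
The function $w:=(u_+^{1+\kappa/p}-k_j^{1+\kappa/p})_+$ satisfies $|Dw|^p+\chi_{\{w>0\}}\lesssim e_j$, and $w\ge2^{-j-2}u^{1+\kappa/p}$ in $\{u>k_{j+1}\}$. Let $I$ consist of those $\tau\in(\rho_{j+1},\rho_j)$ with $\int_{\partial Q_\tau}e_j\le2Y_j/(\rho_j-\rho_{j+1})$, and let $S$ be a face of such $Q_\tau$. Set $m_1:=\frac d{d-p}(p+\kappa)$ if $p<d$ and $m_1:=\max\{m_0,2p\}$ otherwise. In both cases $m_1\ge m_0$ and $\frac{m_1}{p+\kappa}\ge1+\frac1d$.

Suppose that $CB^jY_j\le1$, where $B$ and $C$ are large constants independent of $j$ and $k$. Then $w$ vanishes on half of $Q_{\rho_j}$ and on half of $S$. The Sobolev inequalities for $w$ in these two cubes give
\begin{gather*}
\int_{Q_{\rho_j}\cap\{u>k_{j+1}\}}u^\kappa\,dx\le\int_{Q_{\rho_j}\cap\{u>k_{j+1}\}}u^{(p+\kappa)n'}dx\lesssim(2^{jp}Y_j)^{1+\frac1d},\\
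X:=\int_{S\cap\{u>k_{j+1}\}}u^{m_1}\lesssim\big(2^{j(p+1)}Y_j\big)^{\frac{m_1}{p+\kappa}}.
\end{gather*}
In particular $X\le1$. We apply Step~1 with $v:=(u-k_{j+1})_+$ and $W(t):=t^\kappa$. For $\lambda\ge1$ we have $\sigma(\lambda)\le\frac12|S|$ and $\sigma(\lambda)\le\lambda^{m_0}\sigma(\lambda)\le X$. Furthermore, $u\approx k+\lambda$ in $S_\lambda\cup S_{2\lambda}$, and $\phi(x,v)u^\kappa\lesssim u^{m_1}$ where $0<v\le2$. Multiplying \eqref{eq:S1} by $(k+\lambda)^\kappa$ and summing over $\lambda=2^i$, $i\ge0$, we find that
\[
\int_S\phi(x,v)u_+^\kappa\lesssim X+X^{\frac pd}\,2^jY_j.
\]
Together with \eqref{eq:slice}, these estimates yield $Y_{j+1}\le CB^jY_j^{1+1/d}$. By \eqref{eq:weighted}, $Y_0\to0$ as $k\to\infty$. For large $k$, Lemma~\ref{lem:iter}(2) gives $Y_j\to0$, and so $u\le2k$ in $Q_R$.
\end{proof}

\section{Lower regularity and decay of the flux}\label{sect:lower}

\subsection*{The flux through level sets}
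Let $u$ be a solution. For $t\in\R$ and Lipschitz $\zeta$ with compact support in $\Omega$, define
\begin{equation}\label{eq:mu}
\mu_t(\zeta):=-\int_{\{u>t\}}A(x,Du)\cdot D\zeta\,dx=\int_{\{u<t\}}A(x,Du)\cdot D\zeta\,dx.
\end{equation}
The integrals agree by the equation, since $A(x,Du)=0$ almost everywhere in $\{u=t\}$. For the same reason $t\mapsto\mu_t(\zeta)$ is continuous. We test the equation with $\zeta\min\{(u-k)_+,k'-k\}=\zeta\int_k^{k'}\chi_{\{u>t\}}\,dt$ and obtain
\[
\int_{\{k<u<k'\}}\zeta\,A(x,Du)\cdot Du\,dx=\int_k^{k'}\mu_t(\zeta)\,dt.
\]
Hence $\mu_t(\zeta)\ge0$ when $\zeta\ge0$, so every $\mu_t$ is a Radon measure; it is the Riesz measure of the subsolution $(u-t)_+$. For open $U\Subset\Omega$ we define the \textit{maximal flux}
\[
M(U):=\sup_{t\in\R}\mu_t(U).
\]
By \eqref{eq:mu}, it is finite, and it is the same for $u$ and $-u$. The previous identity implies that
\begin{equation}\label{eq:band}
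\int_{U\cap\{k<u<k'\}}\phi(x,|Du|)\,dx\lesssim(k'-k)M(U).
\end{equation}

For the rest of this section we assume that
\begin{equation}\label{eq:standing}
\gamma\in[0,1),\quad s=\tfrac n{1-\gamma},\quad G\text{ satisfies (A1-$\psi_s$)},\quad u\in C^{0,\gamma}_\loc(\Omega)\text{ is a solution.}
\end{equation}
Fix an open set $\Omega'\Subset\Omega$ and call a cube $Q_r$ \textit{admissible} if $Q_r\subset\Omega'$ and $\sqrt n\,r\le1$. Choose $b\ge1$ such that $M(\Omega')\le b$ and $\osc_{Q_r}u\le br^\gamma$ for all admissible cubes. Constants may now depend on $b$ and $\gamma$.

For an admissible cube and $K\ge1$,
\begin{equation}\label{eq:compare}
t\le Kr^{\gamma-1}\ \text{ and }\ \phi^-_{Q_r}(t)\le Ktr^{1-n}\quad\Longrightarrow\quad\phi^+_{Q_r}(t)\le c_K\big(\phi^-_{Q_r}(t)+1\big).
\end{equation}
Indeed, choose $y\in Q_r$ with $\phi(y,t)\le2\phi^-_{Q_r}(t)$. If $|\xi|=\theta t$ with $\theta=\theta(K)$ small, then $\psi_s(y,\xi)\le|B_{\sqrt nr}|^{-1}$ by \eqref{eq:growth} and \eqref{eq:equiv}. So \eqref{eq:A1phi} applies at $\theta t$, and \eqref{eq:compare} follows by doubling.

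\subsection*{Poincar\'e inequality and oscillation}
We need a modular Poincar\'e inequality only for truncations of the solution. The point of the next proof is that difference quotients of their medians automatically lie in the range of \eqref{eq:compare}.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
If $Q_r$ is admissible and $v=(u-k)_+$ vanishes on at least half of $Q_r$, then
\[
\int_{Q_r}\phi(x,v/r)\,dx\lesssim\int_{Q_r}\phi(x,|Dv|)\,dx+|Q_r\cap\{v>0\}|.
\]
\end{lemma}
\begin{proof}
For almost every $x\in Q_r$, let $P_j=P_j(x)$ be the dyadic subcube of generation $j$ containing $x$. Let $r_j:=2^{-j}r$ and let $\mathrm{med}_j$ be the least median of $v$ in $P_j$. Then $\mathrm{med}_0=0$, and $\mathrm{med}_j\to v(x)$ at Lebesgue points. Set $d_j:=|\mathrm{med}_{j+1}-\mathrm{med}_j|/r_j\le br_j^{\gamma-1}$. The subset of $P_j$ where $v$ is at most the smaller of these two medians has measure at least $2^{-n-1}|P_j|$, and so does the subset where $v$ is at least the larger one. Lemma~\ref{lem:levels}, first alone and then with \eqref{eq:band}, gives
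\[
\phi^-_{P_j}(d_j)\lesssim\fint_{P_j}\phi(y,|Dv|)\,dy\qquad\text{and}\qquad\phi^-_{P_j}(d_j)\lesssim d_jr_j^{1-n}.
\]
By the second inequality \eqref{eq:compare} applies in $P_j$ with $t=d_j$. Since $v(x)/r\le\sum_j2^{-j}d_j$, convexity and the first inequality yield
\[
\phi(x,v(x)/r)\lesssim\sum_{j\ge0}2^{-j}\phi(x,d_j)\lesssim\sum_{j\ge0}2^{-j}\fint_{P_j(x)}\phi(y,|Dv|)\,dy+1.
\]
We integrate this over $Q_r\cap\{v>0\}$.
\end{proof}

\begin{lemma}\label{lem:sup}
There is $\epsilon_0>0$ with the following property. Let $Q_{2r}$ be admissible, $v=(u-k)_+$ vanish on at least half of $Q_r$, $r\le\rho<\rho'\le2r$, $T:=\frac r{\rho'-\rho}$ and $\lambda\ge1$. If
\[
T^{nq}\int_{Q_{\rho'}}\phi(x,|Dv|)\,dx\le\epsilon_0r^n\phi^-_{Q_{2r}}(\lambda),
\]
then $v\le\lambda r$ in $Q_\rho$.
\end{lemma}
\begin{proof}
Let $v_j:=(v-(1-2^{-j})\lambda r)_+$, $\rho_j:=\rho+2^{-j}(\rho'-\rho)$,
\[
Y_j:=\frac1{r^n\phi^-_{Q_{2r}}(\lambda)}\int_{Q_{\rho_j}}\phi(x,|Dv_j|)\,dx\qquad\text{and}\qquad a_j:=\frac{|Q_{\rho_j}\cap\{v_{j+1}>0\}|}{r^n}.
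\]
By Lemma~\ref{lem:levels}, $a_j\lesssim2^{jq}Y_j$. If $a_j=0$, then $Y_{j+1}=0$. If $0<a_j\le1$, we divide $Q_{\rho_j}$ into congruent cubes of side length $\ell\approx a_j^{1/n}r$ and measure at least $2a_jr^n$. Lemma~\ref{lem:poincare} applies to $v_{j+1}$ in each of them, and $\phi(x,v_{j+1}/r)\lesssim a_j^{1/n}\phi(x,v_{j+1}/\ell)$. With \eqref{eq:cacc} and $\phi^-_{Q_{2r}}(\lambda)\gtrsim1$ we conclude that
\[
Y_{j+1}\lesssim(2^jT)^qa_j^{1/n}(Y_j+a_j)\lesssim T^q8^{jq}Y_j^{1+1/n}.
\]
For small $\epsilon_0$, Lemma~\ref{lem:iter}(2) gives $Y_j\le8^{-jqn}Y_0$. Hence $a_j\to0$.
\end{proof}

We measure the size of the gradient at scale $r$ by
\[
J(Q_r):=1+\frac1r\osc_{Q_r}u.
\]

\begin{proposition}\label{prop:osc}
If $Q_{2r}$ is admissible, then
\begin{enumerate}
\item $\phi^+_{Q_{2r}}(t)\lesssim\phi^-_{Q_{2r}}(t)$ for $1\le t\le4J(Q_r)$;
\item $\phi'(y,J(Q_r))\lesssim r^{1-n}M(Q_{2r})+1$ for every $y\in Q_{2r}$.
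\end{enumerate}
\end{proposition}
\begin{proof}
The function $g(t):=\phi^-_{Q_{2r}}(t)/t$ is increasing, doubling and unbounded, and $g(1)\approx1$. So there is $\lambda_0\ge1$ with $g(\lambda_0)\approx r^{1-n}M(Q_{2r})+1$. Let $k$ be a median of $u$ in $Q_r$, $v:=(u-k)_+$ and $f(\rho):=\frac1r\sup_{Q_\rho}v$. With $\rho$, $\rho'$ and $T$ as in Lemma~\ref{lem:sup}, we obtain from \eqref{eq:band} that
\[
\int_{Q_{\rho'}}\phi(x,|Dv|)\,dx\lesssim r^nf(\rho')g(\lambda_0).
\]
On the other hand, $\lambda:=\frac12f(\rho')+c_1T^{\frac{nq}{p-1}}\lambda_0$ with $c_1\ge1$ satisfies
\[
\phi^-_{Q_{2r}}(\lambda)=\lambda g(\lambda)\ge\tfrac12f(\rho')\,c_1^{p-1}T^{nq}g(\lambda_0).
\]
For large $c_1$, Lemma~\ref{lem:sup} gives $f(\rho)\le\lambda$. By Lemma~\ref{lem:iter}(1), $f(r)\lesssim\lambda_0$. The same argument applies to $-u$, and so $J(Q_r)\lesssim\lambda_0$. Therefore
\[
g(J(Q_r))\lesssim r^{1-n}M(Q_{2r})+1\lesssim r^{1-n}.
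\]
Since also $J(Q_r)\lesssim r^{\gamma-1}$, (1) follows from \eqref{eq:compare}. Then (2) follows from (1) and the last display.
\end{proof}

\subsection*{Decay estimates}
H\"older continuity now follows by De Giorgi's argument. Under the stronger condition (A1-$n$) it was proved in \cite{HarHL21}, even for quasiminimizers.

\begin{theorem}\label{thm:holder}
Assume \eqref{eq:standing}. There is $\delta\in(0,1)$ such that, for admissible $Q_{2R}$ and $r\le R$,
\[
\osc_{Q_r}u\lesssim\Big(\frac rR\Big)^\delta\Big(\osc_{Q_R}u+R\Big).
\]
\end{theorem}
\begin{proof}
By iteration it suffices to find $\theta<1$ such that $\osc_{Q_r}u\le\theta\osc_{Q_{8r}}u+cr$ whenever $Q_{16r}$ is admissible. Let $h:=\frac12\osc_{Q_{8r}}u$ and $h_i:=2^{-i}h$, and let $N$ be a large integer. If $h_N\le2r$, there is nothing to prove, so assume that $h_N>2r$. Changing the sign of $u$ if necessary, we may assume that $w:=\sup_{Q_{8r}}u-u\ge h$ on at least half of $Q_r$. By \eqref{eq:cacc} for $(h_i-w)_+$ and Proposition~\ref{prop:osc}(1),
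\[
\int_{Q_{4r}\cap\{w<h_i\}}\phi(x,|Dw|)\,dx\lesssim r^n\phi^-_{Q_{16r}}(h_i/r),\qquad i\le N.
\]
Lemma~\ref{lem:shrink} gives $|Q_{4r}\cap\{w\le h_N\}|\lesssim N^{-1/p'}r^n$. Another application of \eqref{eq:cacc} shows that $v:=(h_N-w)_+$ satisfies
\[
\int_{Q_{2r}}\phi(x,|Dv|)\,dx\lesssim N^{-1/p'}r^n\phi^-_{Q_{2r}}(h_N/r).
\]
We fix $N$ so large that Lemma~\ref{lem:sup} applies with $\rho=r$, $\rho'=2r$ and $\lambda=\frac{h_N}{2r}$. Then $w\ge\frac12h_N$ in $Q_r$, and we can take $\theta=1-2^{-N-2}$.
\end{proof}

The previous theorem improves the first inequality in \eqref{eq:range} by a power of $r$ when $\gamma=0$. The next one does the same for the second inequality. We show that the flux through a level set in a cube is controlled, up to a small error, by the flux through the same level set in a surrounding annulus. The conclusion is then in the spirit of Widman's hole-filling technique \cite{Wid71}.

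\begin{theorem}[Decay of the flux]\label{thm:flux}
Assume \eqref{eq:standing}. There is $\delta\in(0,1)$ such that, for admissible $Q_R$ and $r\le R$,
\[
M(Q_r)\lesssim\Big(\frac rR\Big)^\delta\big(M(Q_R)+R^{n-1}\big).
\]
\end{theorem}
\begin{proof}
We will show that there is a constant $C$ such that
\begin{equation}\label{eq:hole}
\mu_t(Q_r)\le\tfrac14M(Q_{8r})+C\big(\mu_t(V_r)+r^{n-1}\big),\qquad V_r:=Q_{4r}\setminus\overline{Q_{r/2}},
\end{equation}
for all $t\in\R$ and admissible $Q_{8r}$. This implies the theorem. Indeed, fix an integer $j_0\ge4C$. The annuli $V_r$ with $r=8^{-j}R$, $1\le j\le j_0$, are disjoint, so for each $t$ one of them has $\mu_t(V_r)\le M(Q_R)/j_0$. Hence $M(Q_{8^{-j_0}R})\le\frac12M(Q_R)+CR^{n-1}$, and we iterate this inequality.

\textit{Step 1, setting.}
Denote $J:=J(Q_{4r})$, $g(\lambda):=\phi^-_{Q_{8r}}(\lambda)/\lambda$ and $U:=Q_{2r}\setminus\overline{Q_r}$. By Proposition~\ref{prop:osc} and \eqref{eq:cacc},
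\begin{equation}\label{eq:f1}
r^{n-1}g(J)\lesssim M(Q_{8r})+r^{n-1}\qquad\text{and}\qquad\int_{Q_{2r}}\phi(x,|Du|)\,dx\lesssim r^nJg(J).
\end{equation}
By \eqref{eq:young} and Proposition~\ref{prop:osc}(1), for measurable $E\subset U$, $\lambda\in[1,J]$ and $\epsilon\in(0,1]$,
\begin{equation}\label{eq:f2}
\int_E|A(x,Du)|\,dx\lesssim\frac\epsilon\lambda\int_E\phi(x,|Du|)\,dx+\epsilon^{1-q}g(\lambda)|E|.
\end{equation}
In view of the two expressions in \eqref{eq:mu}, replacing $(u,t)$ by $(-u,-t)$ does not change $\mu_t$. So we may assume that $w:=(u-t)_+$ vanishes on at least half of $U$. With a cut-off function between $Q_r$ and $Q_{2r}$ in \eqref{eq:mu} we get
\begin{equation}\label{eq:f3}
\mu_t(Q_r)\le\frac1r\int_{U\cap\{w>0\}}|A(x,Du)|\,dx\lesssim r^{n-1}g(J),
\end{equation}
where the second inequality follows from \eqref{eq:f1} and \eqref{eq:f2}.

Let $\kappa\in(0,1)$ and $N\in\mathbb N$ be constants to be chosen, and set $h:=\kappa rJ$ and $h_i:=2^{-i}h$. If $h_N\le r$ or $r^{n-1}g(h_N/r)\le\mu_t(V_r)$, then $r^{n-1}g(J)\le c_{\kappa,N}(\mu_t(V_r)+r^{n-1})$ by doubling, and \eqref{eq:hole} follows from \eqref{eq:f3}. Thus we may assume that
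\begin{equation}\label{eq:f4}
1\le h_i/r\le J\qquad\text{and}\qquad\mu_t(V_r)\le r^{n-1}g(h_i/r)\qquad\text{for }0\le i\le N.
\end{equation}

\textit{Step 2, the function $w$ is small in most of $U$.}
Let $\eta$ be a cut-off function supported in $V_r$ with $\eta=1$ in $U$ and $|D\eta|\lesssim\frac1r$. Denote $E_i:=\{0<w<h_i\}$. We test the equation with $\eta^q\min\{w,h_i\}$. Since $\min\{w,h_i\}=h_i\chi_{\{u>t\}}-(h_i-w)\chi_{E_i}$, this gives
\[
\int_{E_i}\eta^qA(x,Du)\cdot Du\,dx=h_i\,\mu_t(\eta^q)+\int_{E_i}(h_i-w)A(x,Du)\cdot D(\eta^q)\,dx.
\]
We estimate the last integral by \eqref{eq:young} and absorb, as in \eqref{eq:cacc}. With \eqref{eq:f4} and Proposition~\ref{prop:osc}(1),
\begin{equation}\label{eq:f5}
\int_{U\cap E_i}\phi(x,|Du|)\,dx\lesssim h_i\mu_t(V_r)+r^n\phi^+_{Q_{8r}}(h_i/r)\lesssim r^n\phi^-_{Q_{8r}}(h_i/r),
\end{equation}
with constants independent of $\kappa$ and $N$. As $w=0$ on half of $U$, Lemma~\ref{lem:shrink} yields $|U\cap\{w\ge h\}|\lesssim N^{-1/p'}r^n$.

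\textit{Step 3, conclusion.}
We split the integral in \eqref{eq:f3}. In $U\cap E_0$ we use \eqref{eq:f2} with $\lambda=\kappa J$ and $\epsilon=1$, together with \eqref{eq:f5}. In $U\cap\{w\ge h\}$ we use \eqref{eq:f2} with $\lambda=J$ and $\epsilon=\kappa$, together with \eqref{eq:f1}. Since $g(\kappa J)\le\kappa^{p-1}g(J)$, we obtain
\[
\mu_t(Q_r)\lesssim\big(\kappa^{p-1}+\kappa+\kappa^{1-q}N^{-1/p'}\big)r^{n-1}g(J).
\]
We choose first $\kappa$ small and then $N$ large. Then \eqref{eq:hole} follows from \eqref{eq:f1}.
\end{proof}

\section{Maximal regularity}\label{sect:maximal}

In \cite{BarCM18,HasO23} the solution is compared with an autonomous problem by means of higher integrability and harmonic approximation. We instead smooth the boundary values. The comparison function is then Lipschitz up to the boundary, and large gradients cause no difficulty.

\begin{lemma}\label{lem:frozen}
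Let $\bar A:\Rn\to\Rn$ have quasi-isotropic $(p,q)$-growth, $B:=B_{1/2}(0)$ and $g\in C^2(\overline B)$ with $\osc_Bg\le1$. Then $\div\bar A(D\bu)=0$ has a Lipschitz weak solution in $B$ with $\bu=g$ on $\partial B$,
\[
\|D\bu\|_{L^\infty(B)}\lesssim\|g\|_{C^2(\overline B)}\qquad\text{and}\qquad\|D\bu\|_{L^\infty(B_{1/8})}\lesssim1.
\]
\end{lemma}
\begin{proof}
For $x,y\in\partial B$ we have $|x-y|^2=2y\cdot(y-x)$, which is affine in $x$. By Taylor's formula, $g|_{\partial B}$ thus lies between two affine functions which agree with it at $y$ and have slope at most $K\lesssim\|g\|_{C^2}$. This is the bounded slope condition. Under it, for any continuous monotone vector field, the Dirichlet problem has a solution with Lipschitz constant at most $K$, by Hartman and Stampacchia \cite{HarS66}. The maximum principle gives $\osc_B\bu\le1$, so $\int_{B_{1/4}}|D\bu|\,dx\lesssim1$ by \eqref{eq:cacc}. Finally, $\sup_{B_{1/8}}|D\bu|\lesssim\fint_{B_{1/4}}|D\bu|\,dx$ by \cite[Lemma~4.4]{HasO22b}.
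\end{proof}

\begin{proposition}\label{prop:core}
Assume \eqref{eq:standing}. Suppose that, for every $K\ge1$,
\[
\Theta_K(x_0,r):=\sup\bigg\{\frac{|G(x,\xi)-G(x_0,\xi)|}{|G(x_0,\xi)|+1}\,:\,x\in B_r(x_0),\ |\xi|\le KJ(Q_r(x_0))\bigg\}
\]
tends to zero as $r\to0$, locally uniformly in $x_0\in\Omega$. Then $u\in C^{0,\beta}_\loc(\Omega)$ for every $\beta\in(0,1)$.
\end{proposition}
\begin{proof}
Let $x_0$ vary in a compact subset of $\Omega'\Subset\Omega$, let $Q_{2r}(x_0)$ be admissible and fix $\tau\in(0,\frac1{8\sqrt n})$. All constants are independent of $x_0$ and $r$, and dependence on $\tau$ is indicated.

\textit{Step 1, rescaling.}
With $J:=J(Q_r)$ we define, for $x\in Q_1(0)$,
\[
\tu(x):=\frac{u(x_0+rx)-u(x_0)}{rJ},\quad\tA(x,\xi):=\frac{A(x_0+rx,J\xi)}{\phi'(x_0,J)},\quad\tF(x,\xi):=\frac{F(x_0+rx,J\xi)}{J\phi'(x_0,J)},
\]
and we rescale $\phi$ like $F$. By Proposition~\ref{prop:osc}(1), the rescaled functions satisfy \eqref{eq:growth}--\eqref{eq:mono} with uniform constants, and $\tA(0,\cdot)$ has quasi-isotropic $(p,q)$-growth with a uniform constant. The function $\tu$ solves the rescaled problem and $\osc_{Q_1}\tu\le1$. By \eqref{eq:cacc} and Theorem~\ref{thm:holder}, with $B:=B_{1/2}(0)$,
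\[
\int_B|D\tu|\,dx+\|\tu\|_{C^{0,\delta}(B_{3/4})}\lesssim1.
\]
By mollification we find $g$ with $|g-\tu|\le\frac\tau2$ in $\overline B$, $\osc_Bg\le1$ and $\|g\|_{C^2(\overline B)}\le c_\tau$. Let $\bu$ be given by Lemma~\ref{lem:frozen} for $\bar A:=\tA(0,\cdot)$, so that $|D\bu|\le K_0$ in $B$ for some $K_0=K_0(\tau)\ge1$. Let $K=K(\tau)\ge K_0$ be chosen below. Since $\phi'(x_0,J)\gtrsim1$,
\begin{equation}\label{eq:close}
|\tilde G(x,\xi)-\tilde G(0,\xi)|\le\vartheta:=cK^q\Theta_K(x_0,r)\qquad\text{for }x\in B,\ |\xi|\le K.
\end{equation}

\textit{Step 2, comparison.}
Let $\zeta:=(\tu-\bu-\tau)_+-(\bu-\tu-\tau)_+$ and $E:=\{\zeta\ne0\}$. By continuity $\zeta$ has compact support in $B$, and $D\zeta=(D\tu-D\bu)\chi_E$. The field $\tA(0,D\bu)$ is bounded and divergence free, so
\begin{equation}\label{eq:frozenweak}
\int_E\tA(0,D\bu)\cdot D\zeta\,dx=0.
\end{equation}
With $\Upsilon(t):=\min\{t,t^{q+1}\}$, we claim that
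\begin{equation}\label{eq:comp}
\int_B\Upsilon(|D\zeta|)\,dx\le c_\tau\vartheta.
\end{equation}
If $|\xi'|\le K_0$, then $|\xi-\xi'|\le|\xi|+|\xi'|\le|\xi-\xi'|+2K_0$. So \eqref{eq:growth} and \eqref{eq:mono} give
\begin{equation}\label{eq:mono2}
\Upsilon(|\xi-\xi'|)\le c_\tau\big(\tA(x,\xi)-\tA(x,\xi')\big)\cdot(\xi-\xi').
\end{equation}
When $G=A$, we take $K=K_0$. By the equation for $\tu$, \eqref{eq:frozenweak} and \eqref{eq:close},
\[
\int_E\big(\tA(x,D\tu)-\tA(x,D\bu)\big)\cdot D\zeta\,dx=\int_E\big(\tA(0,D\bu)-\tA(x,D\bu)\big)\cdot D\zeta\,dx\le c_\tau\vartheta,
\]
and \eqref{eq:comp} follows.

When $G=F$, we consider
\[
\mathcal R:=\tF(x,D\tu)-\tF(0,D\bu)-\tA(0,D\bu)\cdot(D\tu-D\bu).
\]
Comparing $\tu$ with $\tu-\zeta$, we have $\int_E\tF(x,D\tu)\,dx\le\int_E\tF(x,D\bu)\,dx$. Hence $\int_E\mathcal R\,dx\le\vartheta|B|$ by \eqref{eq:close} and \eqref{eq:frozenweak}. Since $\tF(x,\xi)\gtrsim|\xi|^p$ for $|\xi|\ge1$, we can choose $K(\tau)$ so that $\mathcal R\ge|D\tu-D\bu|$ where $|D\tu|>K$. Where $|D\tu|\le K$, we replace $\tF(x,D\tu)$ by $\tF(0,D\tu)$ using \eqref{eq:close}, and integrate \eqref{eq:mono2} with $x=0$ along the segment from $D\bu$ to $D\tu$. This gives $\Upsilon(|D\tu-D\bu|)\le c_\tau(\mathcal R+\vartheta)$. The last inequality therefore holds throughout $E$, and \eqref{eq:comp} follows also in this case.

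\textit{Step 3, conclusion.}
By \eqref{eq:comp} and the Poincar\'e inequality, $\|\zeta\|_{L^1(B)}\to0$ as $r\to0$, uniformly in $x_0$. Since $\|\zeta\|_{C^{0,\delta}(B)}\le c_\tau$, there is $r_\tau>0$ such that $|\zeta|\le\tau$ when $r\le r_\tau$. Then $|\tu-\bu|\le2\tau$ in $B$. The interior estimate of Lemma~\ref{lem:frozen} gives $\osc_{Q_\tau}\tu\lesssim\tau$, that is,
\[
J(Q_{\tau r})\le c_1J(Q_r)\qquad\text{for }r\le r_\tau,
\]
with $c_1$ independent of $\tau$. Given $\beta$, we choose $\tau$ with $c_1\le\tau^{\beta-1}$. Iteration yields $\osc_{Q_r(x_0)}u\le Cr^\beta$ for $r\le r_\tau$, with $C$ independent of $x_0$ and $r$.
\end{proof}

We can now prove the main result. With $|\xi|^{n/(1-\gamma)}$ in place of $\psi_{n/(1-\gamma)}$, Case (1) is \cite[Theorems~5.3 and 5.11]{HasO23}. For the last step, from almost Lipschitz continuity to $C^{1,\beta}$, we use part (2) of those theorems: \textit{if a solution belongs to $C^{0,\gamma}(\Omega)$ with $\gamma\in(0,1)$, and $G$ satisfies \textup{(VA1-$\frac n{1-\gamma}$)} with $\omega(r)\lesssim r^{\beta_0}$, then $u\in C^{1,\beta}_\loc(\Omega)$ for some $\beta=\beta(n,p,q,L,\gamma,\beta_0)>0$.}

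\begin{theorem}\label{thm:main}
Let $G=A$ or $G=F$ have quasi-isotropic $(p,q)$-growth and let $u$ be a weak solution of \eqref{PDE} or a minimizer of \eqref{MIN}, respectively. Assume that one of the following holds:
\begin{enumerate}
\item $u\in C^{0,\gamma}_\loc(\Omega)$ with $\gamma\in(0,1)$ and $G$ satisfies \textup{(VA1-$\psi_{n/(1-\gamma)}$)}.
\item $u\in L^\infty_\loc(\Omega)$ and $G$ satisfies \textup{(wVA1-$\psi_n$)}.
\end{enumerate}
Then $u\in C^{0,\beta}_\loc(\Omega)$ for every $\beta\in(0,1)$.

If, in addition, \textup{(VA1-$\tilde s$)} holds with $\omega(r)\lesssim r^{\beta_0}$ for some $\beta_0>0$ and some $\tilde s\in(n,\infty)$, however large, then $u\in C^{1,\beta}_\loc(\Omega)$ for some $\beta=\beta(n,p,q,L,\tilde s,\beta_0)>0$. This is the case, in particular, if $\omega(r)\lesssim r^{\beta_0}$ in \textup{(1)}.
\end{theorem}
\begin{proof}
In both cases \eqref{eq:standing} holds, with $\gamma=0$ in Case (2). We verify the assumption of Proposition~\ref{prop:core}. Let $x_0$ vary in a compact set, let $r$ be small, $y\in B_r(x_0)$ and $|\xi|\le KJ(Q_r(x_0))$. By Theorems~\ref{thm:holder} and \ref{thm:flux} with a fixed $R$, and by Proposition~\ref{prop:osc}(2),
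\begin{equation}\label{eq:gain}
|\xi|\le C_Kr^{\max\{\gamma,\delta\}-1}\qquad\text{and}\qquad|A(y,\xi)|\le C_Kr^{1-n+\delta},
\end{equation}
where $\delta>0$ and $C_K$ are independent of $x_0$ and $r$.

In Case (2) it follows that $\psi_n(x_0,\xi)\le C_Kr^{\delta-n}$. Choose $\epsilon>0$ with $(1+\epsilon)(n-\delta)<n$. Then $\psi_n(x_0,\xi)^{1+\epsilon}\le|B_r|^{-1}$ for small $r$, and $\Theta_K(x_0,r)\to0$ by (VA1-$\psi_n^{1+\epsilon}$).

In Case (1), \eqref{eq:gain} gives an integer $N$, independent of $x_0$ and $r$, with $\psi_{n/(1-\gamma)}(y,\xi)\le|B_{r/N}|^{-1}$ for all $y\in B_r(x_0)$. As in \cite[Proposition~3.3]{HasO23}, we divide the segment from $x_0$ to $x\in B_r(x_0)$ into $N$ equal parts and apply the continuity condition on each. This gives $\Theta_K(x_0,r)\le(1+\omega(r))^N-1\to0$.

So $u\in C^{0,\beta}_\loc(\Omega)$ for every $\beta<1$. The second claim follows from the result quoted above, applied in subdomains with $1-\frac n{\tilde s}$ in place of $\gamma$. For the last claim, note that $\psi_s\lesssim1+|\xi|^{\max\{s,(q-1)n'\}}$. If $\tilde s$ exceeds this exponent, then (VA1-$\psi_s$) implies the inequality of (VA1-$\tilde s$) with the same $\omega$ for small $r$. For the remaining radii it holds with a constant, since $\xi$ is then bounded.
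\end{proof}

Combining Theorems~\ref{thm:bounded} and \ref{thm:main}(2), we obtain a result for solutions which are not known to be bounded. Since $m_0<\frac{n-1}ns$, it contains \cite[Corollary~5.14]{HasO23}, and it covers the case $s\le n(1-\frac pq)$ left open there.

\begin{corollary}\label{cor:unbounded}
Let $G$ satisfy \textup{(wVA1-$\psi_n$)} and \textup{(A1-$s$)} with $s\in(0,\infty]$; both hold if $G$ satisfies \textup{(wVA1-$s$)} with $s\le n$. If $u$ is a solution and one of the conditions \textup{(1)--(3)} of Theorem~\ref{thm:bounded} holds, then the conclusions of Theorem~\ref{thm:main} are valid.
\end{corollary}

\section{Sharpness and the double phase case}\label{sect:examples}

In both counter-examples we first choose the function $u$ and a divergence free field $V$ parallel to $Du$, and then solve for the coefficient.

\begin{lemma}\label{lem:calib}
Let $\Sigma$ be the origin or, if $n\ge3$, the $x_n$-axis, and let $\rho:=\operatorname{dist}(\cdot,\Sigma)$. Let $u\in W^{1,1}(B_1)$ and a vector field $V$ be $C^1$ in $B_1\setminus\Sigma$. Suppose that in this set $Du\ne0$, $V$ is a positive multiple of $Du$, $\div V=0$, and
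\begin{equation}\label{eq:defa}
a:=\frac{|V|-p|Du|^{p-1}}{q|Du|^{q-1}}
\end{equation}
is non-negative and bounded. If $V\cdot Du\in L^1(B_1)$ and $\frac1\epsilon\int_{\{\rho<2\epsilon\}}|V\cdot D\rho|\,dx\to0$ as $\epsilon\to0$, then $u$ is a minimizer for $F(x,\xi)=|\xi|^p+a(x)|\xi|^q$.
\end{lemma}
\begin{proof}
By \eqref{eq:defa}, $V=D_\xi F(x,Du)$, and so $F(x,Du)\le V\cdot Du$ is integrable. Let $\zeta\in W^{1,1}(B_1)$ have compact support. We may assume that $u+\zeta$, and hence $\zeta$, has finite energy. Then $|V||D\zeta|\in L^1$ by \eqref{eq:young}. Let $\zeta_N$ be the truncation of $\zeta$ at $\pm N$ and $\eta_\epsilon:=\min\{1,(\rho/\epsilon-1)_+\}$. Since $V$ is $C^1$ and divergence free off $\Sigma$, we have $\int V\cdot D(\eta_\epsilon\zeta_N)\,dx=0$. Letting $\epsilon\to0$ and then $N\to\infty$, we get $\int V\cdot D\zeta\,dx=0$. The claim follows from $F(x,Du+D\zeta)\ge F(x,Du)+V\cdot D\zeta$.
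\end{proof}

When $q-p=\frac\alpha{1-\gamma}$, the two phases scale in the same way on $\gamma$-homogeneous functions. The second phase can then imitate a coefficient which is discontinuous at a point, as in the linear examples of Piccinini and Spagnolo \cite{PicS72}.

\begin{example}[A H\"older continuous minimizer which is not Lipschitz]\label{ex:cone}
Let $q-p>\Delta$ and $\gamma_0:=1-\frac\alpha{q-p}$. Then $\gamma_0\in(0,1)$ and $\nu:=n-1-(1-\gamma_0)(p-1)\in(0,n-1)$. Set $\Lambda:=\gamma_0\nu$ and $\kappa:=\frac{n-1}\Lambda-1>0$. With $t:=x_n/|x|$, we define
\begin{align*}
u&:=|x|^{\gamma_0}g(t),& g(t)&:=t(1+\kappa t^2)^{-1/2},\\
V&:=K|x|^{(\gamma_0-1)(p-2)}h(t)Du,& h(t)&:=(1+\kappa t^2)^{3/2}e^{\Lambda\kappa t^2/2}.
\end{align*}
In polar coordinates the equation $\div V=0$ reads
\[
(1-t^2)(hg')'-(n-1)t\,hg'+\Lambda hg=0.
\]
It holds because $hg'=e^{\Lambda\kappa t^2/2}$, $hg=t(1+\kappa t^2)hg'$ and $\Lambda(1+\kappa)=n-1$. Furthermore,
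\[
|Du|^2=|x|^{2\gamma_0-2}\big(\gamma_0^2g^2+(1-t^2)(g')^2\big)\approx|x|^{2\gamma_0-2}.
\]
For large $K$, the function $a$ in \eqref{eq:defa} is therefore smooth and positive in $\Rn\setminus\{0\}$. It is homogeneous of degree $(1-\gamma_0)(q-p)=\alpha$. Hence $a^{1/\alpha}$ is Lipschitz, and $a$ is an $\alpha$-coefficient in $B_1$. Finally, $V\cdot Du\approx|x|^{(\gamma_0-1)p}$ is integrable since $(1-\gamma_0)p=n-\nu-\gamma_0$, and $\frac1\epsilon\int_{B_{2\epsilon}}|V|\,dx\approx\epsilon^\nu$. By Lemma~\ref{lem:calib}, $u$ is a minimizer. It belongs to $C^{0,\gamma_0}(B_1)$, but to no $C^{0,\beta}_\loc(B_1)$ with $\beta>\gamma_0$.
\end{example}

The second example is singular on a line. Around the line, cylindrical shells where the $q$-phase carries flux in the axial direction alternate with shells where the $p$-phase acts as an insulator. Solutions of weighted equations which are unbounded along a line were constructed by Franchi, Serapioni and Serra Cassano \cite{FraSS98}, see also \cite{BelS23}. Here the additional task is to make the coefficient H\"older continuous.

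\begin{example}[An unbounded minimizer]\label{ex:wire}
Let $q-p>\frac{p+\alpha}{n-1}p_*$, so that $p<n-1$ and $n\ge3$. With $\lambda:=\frac{p+\alpha}{q-p}$, the assumption says that $(\lambda+1)p<n-1$. In particular, $\nu:=n-2-(\lambda+1)(p-1)>0$. Let $N:=\alpha+1$ and
\[
P(t):=c_1(\sin t)_+^N-c_2(\sin t)_-^N,
\]
where $c_1,c_2>0$ are such that $P_+$ and $P_-$ have mean values $\lambda$ and $\nu$ over a period. For $\rho\in(0,1]$ we define $z=z(\rho)>0$ and $Z=Z(\rho)$ by
\[
z-\frac1z=\frac{P(\log\rho)}\rho,\qquad Z:=z+\frac1z.
\]
Then $|P(\log\rho)|\le\rho Z\lesssim1$. The functions $z$ and $\frac1z$ differ by at most $1$ from $P_+(\log\rho)/\rho$ and $P_-(\log\rho)/\rho$, respectively. Consequently,
\[
U(\rho):=\exp\Big(\int_\rho^1z\,d\tau\Big)\approx\rho^{-\lambda}\qquad\text{and}\qquad W(\rho):=\exp\Big(-\int_\rho^1\frac{d\tau}z\Big)\approx\rho^\nu.
\]
Write $x=(x',x_n)$, $\rho=|x'|$ and $e_\rho=D\rho$, and set
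\[
u:=e^{x_n}U(\rho),\qquad V:=Ke^{x_n}\rho^{2-n}W(\rho)\Big(-e_\rho+\frac1ze_n\Big).
\]
Then $Du=u\,(-ze_\rho+e_n)$ is a positive multiple of $V$, and $\div V=0$ since $W'=W/z$. In $B_1$,
\[
|Du|\approx\rho^{-\lambda}(1+z)\lesssim\rho^{-\lambda-1}\qquad\text{and}\qquad|V|\approx K\rho^{-(\lambda+1)(p-1)}\Big(1+\frac1z\Big).
\]
We fix $K$ so large that $|V|\ge2p|Du|^{p-1}$. Since $\lambda(q-1)-(\lambda+1)(p-1)=\alpha+1$, the function in \eqref{eq:defa} satisfies $0<a\lesssim\rho^\alpha(\rho Z)$.

We differentiate the equation for $z$ and use $|P|+|P'|\lesssim|P|^{1-1/N}$ to get
\[
\frac{|z'|}z=\frac{|P'(\log\rho)-P(\log\rho)|}{\rho^2Z}\lesssim\frac1\rho(\rho Z)^{-1/N}.
\]
The gradients of $\log|Du|$ and $\log|V|$ are bounded by a constant times $\frac{|z'|}z+\frac1\rho$. As $|V|\ge2p|Du|^{p-1}$, the same is true of $\log a$. Therefore
\[
|D(a^{1/\alpha})|\lesssim a^{1/\alpha}\frac1\rho(\rho Z)^{-1/N}\lesssim(\rho Z)^{\frac1\alpha-\frac1N}\lesssim1.
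\]
So $a$, extended by zero to the axis, is an $\alpha$-coefficient.

Finally, $u\in W^{1,p}(B_1)$, $V\cdot Du\lesssim\rho^{-(\lambda+1)p}$ is integrable, and $\frac1\epsilon\int_{\{\rho<2\epsilon\}}|V\cdot D\rho|\,dx\lesssim\epsilon^\nu$. By Lemma~\ref{lem:calib}, $u\approx|x'|^{-\lambda}$ is a minimizer. It is not locally bounded, and it belongs to $L^m(B_1)$ for every $m<\frac{n-1}\lambda=m_0$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
By Example~\ref{ex:dp}, $F$ satisfies (A1-$s$) with $s=\frac n\alpha(q-p)$, and (VA1-$\tilde s$) with a power type modulus for $\tilde s=n+s$. Thus, as in Theorem~\ref{thm:main}, $C^{1,\beta}$-regularity follows once $u$ is locally H\"older continuous with every exponent less than one.

Suppose that the condition of the row holds. If $q-p\le\Delta$, then (wVA1-$\psi_n$) holds by Example~\ref{ex:dp}, and by Theorem~\ref{thm:main}(2) we only need local boundedness. In the first two rows the second inequality says that $m_0\le p_*$ or $m_0\le\max\{m,p_*\}$, respectively. Since \eqref{eq:add} holds, Theorem~\ref{thm:bounded}(1) or (3) applies. For $u\in BMO$ we use Theorem~\ref{thm:bounded}(2), and in the other cases $u$ is bounded by assumption. It remains to consider the second alternative in the last two rows. There $s\le\frac n{1-\gamma}$, so \eqref{eq:standing} holds, and $rJ(Q_r)^{(q-p)/\alpha}\to0$ locally uniformly. By \eqref{eq:dp}, Proposition~\ref{prop:core} applies.

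Suppose that the condition fails. If $q-p>\Delta$, we use Example~\ref{ex:cone}, whose minimizer is bounded. In the fourth row the failure of the condition gives $\gamma_0\ge\gamma$, and in the fifth $\gamma_0>\gamma$. So the minimizer belongs to $C^{0,\gamma}$ or $VC^{0,\gamma}$, respectively. If $q-p\le\Delta$, then we are in the first row with $m_0>p_*$ or in the second with $m_0>\max\{m,p_*\}$, and we use Example~\ref{ex:wire}.
\end{proof}

\begin{remark}
Examples~\ref{ex:dp} and \ref{ex:cone} also show that Theorem~\ref{thm:main} is sharp. Let $s=\frac n{1-\gamma}$. Taking $p\le n$ and $\frac n\alpha(q-p)=s$, we see that (VA1-$\psi_s$) cannot be replaced by (wVA1-$\psi_s$) in Case (1). Taking $\frac n\alpha(q-p)$ slightly larger than $\max\{s,(p-1)n'\}$, first with $p\le n$ and then with $p$ large, we see that neither the exponent $s$ nor the exponent $n'$ in $\psi_s$ can be increased, in either case of the theorem.
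\end{remark}

\end{document}
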